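\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Problem}{Problem}

\newcommand{\Sph}{\mathbb{S}^2}
\DeclareMathOperator{\perim}{perim}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\bd}{bd}

\begin{document}

\title[Spherical disk-polygons]{Dowker-type theorems for the perimeter and other valuations of spherical disk-polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G. Fejes T\'oth and Fodor (Period. Math. Hungar. 70: 131--144, 2015) extended Dowker's theorems to polygons bounded by arcs of congruent circles in the three planes of constant curvature. One case has remained open: whether the minimal perimeters of the disk-$n$-gons circumscribed about a spindle convex disk on the sphere form a convex sequence. We prove that they do. More generally, for circles of radius $r<\pi/2$, we prove both the circumscribed and the inscribed Dowker inequality for every functional $\lambda\perim+\mu\area$ with $\lambda\geq0$ and $\lambda\cot r+\mu\geq0$. We also show that, for each of these functionals, an extremal $n$-gon can be chosen to share any rotational symmetry of the disk whose order divides $n$.
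\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1944, Dowker \cite{Dowker} showed that the least area of an $n$-gon circumscribed about a plane convex body is a convex function of $n$, and that the greatest area of an inscribed $n$-gon is a concave function of $n$. The corresponding statements for perimeter are due to L. Fejes T\'oth \cite{LFT}, Moln\'ar \cite{Molnar} and Eggleston \cite{Eggleston}. These inequalities are a standard tool in the theory of packings and coverings.

If half planes are replaced by congruent circular disks, convex bodies turn into the hyperconvex, or spindle convex, sets introduced by Mayer \cite{Mayer}, and polygons turn into disk-polygons. Bezdek, L\'angi, Nasz\'odi and Papez \cite{BLNP} proved Dowker-type inequalities for disk-polygons inscribed in or circumscribed about a Euclidean circle. G. Fejes T\'oth and Fodor \cite{FTF} treated arbitrary spindle convex disks in the Euclidean plane, in the hyperbolic plane and on the sphere. In each geometry there are four questions, according to whether the polygons are inscribed or circumscribed, and whether area or perimeter is measured. They answered all of them except the one about the perimeter of circumscribed disk-polygons on the sphere, which is also recorded as open in \cite{BL}.

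In this paper we settle this question, as a special case of a theorem that contains all four spherical statements.

Let $\Sph$ be the unit sphere of $\mathbb{R}^3$, and fix $0<r<\pi/2$. We write $B(x)$ for the closed spherical cap with center $x$ and radius $r$. For a nonempty set $X\subset\Sph$ we put
\[
X^*=\bigcap_{x\in X}B(x).
\]
Thus $X^*$ consists of the centers of the caps of radius $r$ containing $X$. If there is such a cap, then $X^{**}$ is the intersection of all of them. For the Euclidean version of this duality, see e.g. \cite{BLNP,FKV}.

\begin{Definition}\label{defn:disk}
An \emph{$r$-convex disk} is a set of the form $X^*$ with nonempty interior. It is \emph{proper} if it is not a cap of radius $r$.
\end{Definition}

A cap of radius $r$ is itself a disk-polygon, so only proper disks are of interest. Observe that $B(x)$ supports an $r$-convex disk $K$, in the sense that it contains $K$ and its boundary meets $K$, exactly when $x\in\bd K^*$.

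\begin{Definition}\label{defn:polygon}
Let $K$ be a proper $r$-convex disk and $n\geq2$. A \emph{disk-$n$-gon circumscribed about $K$} is a set $\{x_1,\dots,x_n\}^*$ with $x_1,\dots,x_n\in\bd K^*$. A \emph{disk-$n$-gon inscribed in $K$} is a set $\{x_1,\dots,x_n\}^{**}$ with $x_1,\dots,x_n\in\bd K$. The points need not be distinct.
\end{Definition}

\begin{Definition}\label{defn:Phi}
A functional $\Phi=\lambda\perim+\mu\area$, where $(\lambda,\mu)\neq(0,0)$, is \emph{admissible} if
\begin{equation}\label{eq:admissible}
\lambda\geq0\quad\hbox{and}\quad\lambda\cot r+\mu\geq0.
\end{equation}
We denote by $C_n^\Phi(K)$ the minimum of $\Phi$ over the disk-$n$-gons circumscribed about $K$, and by $I_n^\Phi(K)$ its maximum over the disk-$n$-gons inscribed in $K$.
\end{Definition}

Condition (\ref{eq:admissible}) expresses monotonicity. The first variation of $\Phi$ under an outward displacement of a boundary of geodesic curvature $\kappa$ has density $\lambda\kappa+\mu$. We ask that this be nonnegative for all $\kappa\geq\cot r$, which is the range of curvatures of $r$-convex disks. Note that $\mu$ may be negative.

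Our main result is the following.

\begin{Theorem}\label{thm:main}
Let $K\subset\Sph$ be a proper $r$-convex disk, and let $\Phi$ be admissible. Then for every $n\geq3$,
\[
C_{n-1}^\Phi(K)+C_{n+1}^\Phi(K)\geq2C_n^\Phi(K)
\quad\hbox{and}\quad
I_{n-1}^\Phi(K)+I_{n+1}^\Phi(K)\leq2I_n^\Phi(K).
\]
\end{Theorem}

Taking $\Phi=\area$ in both inequalities and $\Phi=\perim$ in the second, we recover the three spherical theorems of \cite{FTF}. The remaining choice answers the question left open there.

\begin{Corollary}\label{cor:perim}
The minimal perimeters of the disk-$n$-gons circumscribed about a proper $r$-convex disk on the sphere form a convex sequence.
\end{Corollary}

Our second theorem is modeled on a result of G. Fejes T\'oth and L. Fejes T\'oth \cite{GLFT} about ordinary polygons; for disk-polygons, see also \cite{FTF,BL}.

\begin{Theorem}\label{thm:sym}
Let $K$ and $\Phi$ be as in Theorem~\ref{thm:main}. Suppose that $K$ is invariant under a rotation of order $k\geq2$, and that $k$ divides $n$. Then each of $C_n^\Phi(K)$ and $I_n^\Phi(K)$ is attained by a disk-$n$-gon invariant under this rotation.
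\end{Theorem}

\begin{Remark}\label{rem:containing}
The minima in Corollary~\ref{cor:perim} do not change if we allow all intersections of at most $n$ caps of radius $r$ containing $K$. Indeed, let $Q$ be such an intersection of least perimeter, and discard the superfluous caps. Since $K$ is proper, at least two caps remain, so each side of $Q$ is shorter than a semicircle. Suppose that one of them contains $K$ in its interior. Move its center slightly, directly away from the midpoint of its side. The new cap contains $K$ and misses that side. By convexity, the new intersection is a proper subset of $Q$, and so it has smaller perimeter, a contradiction.
\end{Remark}

We use Dowker's exchange of nested arcs, in the functional form given by Basit and L\'angi \cite{BL}, where the required four-point inequality is read off from the sign of a mixed partial derivative. For the spherical perimeter this derivative can have the wrong sign (see Remark~\ref{rem:fail}). We show that it has the right sign on a class of arcs that we call short, and that extremal polygons use only short arcs.

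In Section~\ref{sec:prelim} we express $\Phi$ as a sum over boundary arcs and study the terms of this sum. Section~\ref{sec:proofs} contains the proofs of the two theorems, and Section~\ref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}

Subsection~\ref{subsec:general} provides the reduction to smooth disks. The computations are carried out in Subsection~\ref{subsec:arcs}.

\subsection{Duality and approximation of $r$-convex disks}\label{subsec:general}

Convergence of sets is meant in the Hausdorff metric. We use the standard fact that area and perimeter are continuous on the compact convex subsets of an open hemisphere.

If $x\neq x'$, then each $y\in B(x)\cap B(x')$ satisfies $\langle y,x+x'\rangle\geq2\cos r$, where $\|x+x'\|<2$. Hence $B(x)\cap B(x')$ lies in a cap of radius less than $r$. Also, $X^*$ has an interior point if and only if $X$ lies in a cap of radius less than $r$. It follows that a nonempty set $X^*$ is either a point or an $r$-convex disk, and that the dual $K^*$ of a proper $r$-convex disk $K$ is a proper $r$-convex disk.

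\begin{Lemma}\label{lem:continuity}
If $X_m\to X$ are nonempty compact sets and every $X_m^*$ is nonempty, then $X_m^*\to X^*$.
\end{Lemma}

\begin{proof}
Every accumulation point of a sequence $y_m\in X_m^*$ belongs to $X^*$. This proves the claim if $X^*$ is a point. Otherwise $X^*$ is the closure of its interior. An interior point of $X^*$ is at distance less than $r$ from every point of $X$, and so it belongs to $X_m^*$ for all large $m$.
\end{proof}

\begin{Definition}\label{defn:regular}
A spherically convex disk $L$ is \emph{regular} if its boundary is of class $C^\infty$, and each point of $\bd L$ lies on the boundary of a cap of radius less than $r$ that contains $L$.
\end{Definition}

A regular disk is the intersection of its tangent caps of radius $r$, so it is a proper $r$-convex disk.

\begin{Lemma}\label{lem:approx}
Every proper $r$-convex disk $K$ is a limit of regular disks. If $K$ is invariant under a rotation of finite order, these disks can be chosen to be invariant as well.
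\end{Lemma}

\begin{proof}
Since $K=K^{**}$, there is a finite set $Y\subset K^*$ such that $Y^*$ is as close to $K$ as we wish. In the symmetric case we take $Y$ invariant. If $r'<r$ is close to $r$, then
\[
M=\{x\in\Sph:\langle x,y\rangle>\cos r'\hbox{ for all }y\in Y\}
\]
is nonempty and close to $Y^*$. For $\tau>0$, consider the convex function
\[
g(x)=\sum_{y\in Y}\exp\bigl(\tau(\cos r'-\langle x,y\rangle)\bigr)
\]
on $\mathbb{R}^3$, and let $L=\{x\in\Sph:g(x)\leq1\}$. This set lies in the closure of $M$, and contains any given compact subset of $M$ when $\tau$ is large. It is spherically convex, because normalizing a convex combination of its points does not increase $g$.

Let $x\in\Sph$ satisfy $g(x)=1$, and put $w=-\nabla g(x)/\tau$. Then $w$ is a convex combination of the points of $Y$, so $\|w\|\leq1$ and $\langle x,w\rangle\geq\cos r'$. By the convexity of $g$, every $z\in L$ satisfies $\langle z,w\rangle\geq\langle x,w\rangle$. Thus $L$ lies in a cap of radius at most $r'$ having $x$ on its boundary. For large $\tau$ the set $L$ has interior points, so $w$ is not parallel to $x$. Therefore $\bd L$ is smooth at $x$.
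\end{proof}

\subsection{Two functions of a boundary arc}\label{subsec:arcs}

In this subsection $L$ is a regular disk of perimeter $\ell$. Let $\Gamma:\mathbb{R}\to\bd L$ be a counterclockwise arclength parametrization, and let $\kappa>0$ be its geodesic curvature.

For $s<t<s+\ell$, let $d=d(s,t)\in(0,2r)$ be the distance between $\Gamma(s)$ and $\Gamma(t)$. Let $\beta_1,\beta_2\in(0,\pi)$ be the angles between the arc $\Gamma([s,t])$ and its chord, at $\Gamma(s)$ and at $\Gamma(t)$ respectively. We set $\sigma=\beta_1+\beta_2$. Clearly,
\begin{equation}\label{eq:complement}
\sigma(s,t)+\sigma(t,s+\ell)=2\pi.
\end{equation}
The first variation formulas for a spherical segment give
\begin{equation}\label{eq:variation}
\begin{aligned}
\partial_td&=\cos\beta_2, &
\partial_t\beta_1&=\frac{\sin\beta_2}{\sin d}, &
\partial_t\beta_2&=\kappa(t)-\sin\beta_2\cot d,\\
\partial_sd&=-\cos\beta_1, &
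\partial_s\beta_2&=-\frac{\sin\beta_1}{\sin d}, &
\partial_s\beta_1&=-\kappa(s)+\sin\beta_1\cot d.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:sigma}
\partial_t\sigma=\kappa(t)+\tan\tfrac d2\sin\beta_2>0,\qquad
\partial_s\sigma=-\kappa(s)-\tan\tfrac d2\sin\beta_1<0.
\end{equation}

\begin{Definition}\label{defn:short}
The arc $[s,t]$ is \emph{short} if $\sigma(s,t)\leq\pi$.
\end{Definition}

By (\ref{eq:sigma}), every subarc of a short arc is short. By (\ref{eq:complement}), if an arc is not short, then its complementary arc is short.

Consider the isosceles spherical triangle with base $d$ and legs $r$. Denote its base angles by $\pi/2-\gamma$ and its apex angle by $\theta$. Then
\begin{equation}\label{eq:triangle}
\sin\gamma=\frac{\tan(d/2)}{\tan r},\qquad
\sin\frac\theta2=\frac{\sin(d/2)}{\sin r},\qquad
\cos\frac\theta2=\cos\frac d2\cos\gamma.
\end{equation}
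Differentiating with respect to $d$, we obtain
\begin{equation}\label{eq:gammaprime}
\gamma'=\frac{\tan\gamma}{\sin d}
=\frac{\cos^2r+\sin^2r\sin^2\gamma}{2\sin r\cos r\cos\gamma},
\qquad
\theta'=\frac1{\sin r\cos\gamma}.
\end{equation}
Hence the functions $\xi(d)=2\gamma-\theta\cos r$ and $\eta(d)=\theta-2\gamma\cos r$ satisfy
\begin{equation}\label{eq:xieta}
\xi'=\tan r\sin\gamma\tan\gamma>0,\qquad \eta'=\sin r\cos\gamma>0.
\end{equation}

By regularity, $\Gamma(t)$ lies in a cap of radius $r'<r$ tangent to $L$ at $\Gamma(s)$. The law of cosines gives $\cos d\cos r'+\sin d\sin r'\sin\beta_1\geq\cos r'$, that is, $\sin\beta_1\geq\tan(d/2)/\tan r'>\sin\gamma$. The same holds for $\beta_2$, and therefore
\begin{equation}\label{eq:range}
\gamma<\beta_i<\pi-\gamma\qquad(i=1,2).
\end{equation}
We put $\psi_i=\beta_i-\gamma\in(0,\pi)$, and define
\begin{equation}\label{eq:HE}
\begin{aligned}
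H(s,t)&=\psi_1+\psi_2+\theta\cos r=\sigma-\xi(d),\\
E(s,t)&=-(\psi_1+\psi_2)\cos r-\theta=-\sigma\cos r-\eta(d).
\end{aligned}
\end{equation}
Both functions extend continuously to $s\leq t\leq s+\ell$. They vanish for $t=s$, while $H(s,s+\ell)=2\pi$ and $E(s,s+\ell)=-2\pi\cos r$.

\begin{Lemma}\label{lem:sum}
Let $t_0\leq t_1\leq\dots\leq t_m=t_0+\ell$, $x_i=\Gamma(t_i)$ and $Q=\{x_1,\dots,x_m\}^*$. Put $\mathcal H=\sum_{i=0}^{m-1}H(t_i,t_{i+1})$ and $\mathcal E=\sum_{i=0}^{m-1}E(t_i,t_{i+1})$. Then
\[
\begin{aligned}
\perim(Q)&=\frac{\mathcal H+\mathcal E\cos r}{\sin r}, &\qquad \area(Q)&=2\pi+\mathcal E,\\
\perim(Q^*)&=-\frac{\mathcal E+\mathcal H\cos r}{\sin r}, & \area(Q^*)&=2\pi-\mathcal H.
\end{aligned}
\]
\end{Lemma}

\begin{proof}
We may delete repeated points. If only one is left, then $Q$ is a cap, $Q^*$ is a point, and the formulas are immediate. So let $m\geq2$, let the points be distinct, and set $t_{i+m}=t_i+\ell$.

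Describe the points of $\bd B(x_i)$ by their directions from $x_i$, measured counterclockwise from $\Gamma'(t_i)$. For $t_i<t<t_i+\ell$, the part of this circle lying in $B(\Gamma(t))$ corresponds to the interval
\[
J(t)=\left[\beta_1+\gamma-\tfrac\pi2,\ \beta_1-\gamma+\tfrac\pi2\right],
\]
where $\beta_1$ and $\gamma$ are evaluated at $(t_i,t)$. This interval has length less than $\pi$, and by (\ref{eq:range}) it contains $\pi/2$ in its interior. Both of its endpoints increase with $t$, because (\ref{eq:variation}), (\ref{eq:gammaprime}) and (\ref{eq:range}) give
\[
\partial_t(\beta_1\pm\gamma)=\frac{\sin(\beta_2\pm\gamma)}{\sin d\cos\gamma}>0.
\]
Consequently, $Q\cap\bd B(x_i)$ is the arc from the left endpoint of $J(t_{i-1}+\ell)$ to the right endpoint of $J(t_{i+1})$. As $\beta_1(t_i,t_{i-1}+\ell)=\pi-\beta_2(t_{i-1},t_i)$, the central angle of this arc is
\[
\varphi_i=\psi_2(t_{i-1},t_i)+\psi_1(t_i,t_{i+1})\in(0,\pi).
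\]
Its endpoints are $v_{i-1}$ and $v_i$, where $v_i$ is the common point of $\bd B(x_i)$ and $\bd B(x_{i+1})$ on the left of the directed chord from $x_i$ to $x_{i+1}$. Thus $Q$ has the $m$ vertices $v_1,\dots,v_m$, and its exterior angle at $v_i$ is $\theta_i=\theta(d(t_i,t_{i+1}))$.

A cap of radius $r$ meets the boundary of a different one in an arc shorter than a semicircle, if at all. Hence a cap of radius $r$ containing all the $v_i$ contains all sides of $Q$, and so $Q^*=\{v_1,\dots,v_m\}^*$. The arc $Q^*\cap\bd B(v_i)$ contains $x_i$ and $x_{i+1}$. These are its endpoints, since $\bd B(v_{i-1})$ crosses $\bd B(v_i)$ at $x_i$, and $\bd B(v_{i+1})$ crosses it at $x_{i+1}$. Thus the sides of $Q^*$ have central angles $\theta_i$, and its exterior angles are the $\varphi_i$.

An arc of radius $r$ with central angle $\varphi$ has length $\varphi\sin r$ and total geodesic curvature $\varphi\cos r$. Using the Gauss--Bonnet theorem for the area, we get
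\[
\perim(Q)=\sin r\sum\varphi_i,\qquad
\area(Q)=2\pi-\cos r\sum\varphi_i-\sum\theta_i.
\]
The same formulas hold for $Q^*$ with $\varphi_i$ and $\theta_i$ interchanged. Finally, by (\ref{eq:HE}) we have $\mathcal H=\sum\varphi_i+\cos r\sum\theta_i$ and $\mathcal E=-\cos r\sum\varphi_i-\sum\theta_i$.
\end{proof}

\begin{Lemma}\label{lem:twist}
We have $\partial_s\partial_tE<0$ on all arcs, and $\partial_s\partial_tH<0$ on short arcs.
\end{Lemma}

\begin{proof}
From (\ref{eq:sigma}), (\ref{eq:xieta}) and $\tan(d/2)=\tan r\sin\gamma$ we obtain
\[
\partial_tE=-\kappa(t)\cos r-\sin r\cos\psi_2,\qquad
\partial_tH=\kappa(t)+\tan r\tan\gamma\sin\psi_2.
\]
Moreover, by (\ref{eq:variation}) and (\ref{eq:gammaprime}),
\[
\partial_s\gamma=-\frac{\tan\gamma\cos(\psi_1+\gamma)}{\sin d},\qquad
\partial_s\psi_2=-\frac{\sin\psi_1}{\sin d\cos\gamma}.
\]
Writing $W=\sin\psi_1\sin\psi_2/(\sin d\cos\gamma)>0$, we conclude that
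\begin{equation}\label{eq:mixed}
\begin{aligned}
\partial_s\partial_tE&=-W\sin r,\\
\partial_s\partial_tH&=-W\tan r\tan\gamma\,(\cot\psi_1+\cot\psi_2-\tan\gamma).
\end{aligned}
\end{equation}
On a short arc we have $\psi_1+\psi_2\leq\pi-2\gamma$, and hence
\[
\cot\psi_1+\cot\psi_2
=\frac{2\sin(\psi_1+\psi_2)}{\cos(\psi_1-\psi_2)-\cos(\psi_1+\psi_2)}
\geq2\cot\frac{\psi_1+\psi_2}2\geq2\tan\gamma.
\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:fail}
By Lemma~\ref{lem:sum}, the perimeter of a circumscribed disk-polygon is governed by $H+E\cos r$. If $\psi_1,\psi_2\to\pi-2\gamma$ with $\gamma$ fixed, then (\ref{eq:mixed}) gives
\[
W^{-1}\partial_s\partial_t(H+E\cos r)\longrightarrow\frac{\sin^3r}{\cos r}>0.
\]
This situation occurs when the complementary arc of $\bd L$ approaches an arc of a circle of radius $r$. Thus some restriction on the arcs is necessary.
\end{Remark}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:sym}}\label{sec:proofs}

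Until Subsection~\ref{subsec:end}, we fix a regular disk $L$ and numbers $a,b\geq0$, not both zero, and we put $F=aH+bE$. An \emph{$n$-tiling} is a sequence $t_0\leq\dots\leq t_n=t_0+\ell$, and its \emph{cost} is $\sum_{i=0}^{n-1}F(t_i,t_{i+1})$. Let $m_n$ be the least cost of an $n$-tiling, which exists by compactness. We call a tiling \emph{short} if its points are distinct and all its arcs are short.

Suppose that $[s,t]$ is short and $s\leq s'<t'\leq t$. Integrating $\partial_s\partial_tF$ over $[s,s']\times[t',t]$ and using Lemma~\ref{lem:twist}, we obtain
\begin{equation}\label{eq:quadrangle}
F(s,t')+F(s',t)\leq F(s,t)+F(s',t').
\end{equation}
Letting $[s',t']$ shrink to a point, we see that subdividing a short arc does not increase the cost.

\subsection{Optimal tilings}

\begin{Lemma}\label{lem:short}
For every $n\geq2$, there is a short $n$-tiling of cost $m_n$.
\end{Lemma}

\begin{proof}
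Let $\zeta=a\xi+b\eta$. Then $\zeta(0)=0$, and $\zeta'>0$ on $(0,2r)$ by (\ref{eq:xieta}). From (\ref{eq:complement}) and (\ref{eq:HE}) we have
\begin{equation}\label{eq:digon}
F(s,t)+F(t,s+\ell)=F(s,s+\ell)-2\zeta(d(s,t)).
\end{equation}
Take an $n$-tiling of cost $m_n$, delete its repeated points, and extend it periodically. By (\ref{eq:digon}), at least two points remain in each period.

Suppose that one of the arcs, say $[t_0,t_1]$, is not short. Then one of its two angles exceeds $\pi/2$. Reflecting $L$ if necessary, we may assume that $\beta_2(t_0,t_1)>\pi/2$. The next point satisfies $t_1<t_2\leq t_0+\ell$, and the arc $[t_1,t_0+\ell]$ is short. Hence, by Lemma~\ref{lem:twist},
\[
\partial_sF(t_1,t_2)\geq\partial_sF(t_1,t_0+\ell).
\]
Combining this with the derivative of (\ref{eq:digon}), we get
\[
\begin{aligned}
\partial_tF(t_0,t_1)+\partial_sF(t_1,t_2)
&\geq\partial_tF(t_0,t_1)+\partial_sF(t_1,t_0+\ell)\\
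&=-2\zeta'(d(t_0,t_1))\cos\beta_2(t_0,t_1)>0.
\end{aligned}
\]
The left-hand side is the derivative of the cost with respect to $t_1$, which contradicts minimality.

Thus all arcs are short. If there are fewer than $n$ of them, we subdivide them.
\end{proof}

\subsection{Exchanging nested arcs}

The next lemma is Dowker's argument \cite{Dowker}, as formulated in \cite{BL}. We give the proof because we need to know that it involves only short arcs.

\begin{Lemma}\label{lem:exchange}
Consider $k\geq2$ short tilings with $N=kn$ arcs altogether. Extend them periodically, and list their points, with multiplicity, as a nondecreasing sequence $(u_i)_{i\in\mathbb{Z}}$, so that $u_{i+N}=u_i+\ell$. Then the total cost of the $n$-tilings
\[
u_j,\ u_{j+k},\ \dots,\ u_{j+nk}\qquad(j=1,\dots,k)
\]
is at most the total cost of the given tilings.
\end{Lemma}

\begin{proof}
Assign each index to the tiling it comes from, breaking ties periodically. Let $f(i)$ be the next index after $i$ that belongs to the same tiling. Then $f$ is a bijection of $\mathbb{Z}$ with the following properties:
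\begin{itemize}
\item[(i)] $f(i+N)=f(i)+N$ for all $i$, and $\sum_{i=1}^N(f(i)-i)=kN$;
\item[(ii)] $u_i<u_{f(i)}$, and $[u_i,u_{f(i)}]$ is short, for all $i$.
\end{itemize}
The total cost of the given tilings is $\sum_{i=1}^NF(u_i,u_{f(i)})$.

Suppose that $f(i)>f(i+1)$ for some $i$. Then
\[
u_i\leq u_{i+1}<u_{f(i+1)}\leq u_{f(i)}.
\]
Interchange the values $f(i+pN)$ and $f(i+1+pN)$ for all $p\in\mathbb{Z}$. This preserves (i). It also preserves (ii), since the two new arcs contain the inner old arc and are contained in the outer one. By (\ref{eq:quadrangle}), the cost does not increase.

Each such step decreases the positive integer $\sum_{i=1}^N(f(i)-i)^2$. Hence, after finitely many steps, $f$ is an increasing bijection of $\mathbb{Z}$. By (i), it is then given by $f(i)=i+k$.
\end{proof}

We draw two conclusions. First, let $n\geq3$. By Lemma~\ref{lem:short}, there are short tilings with $n-1$ and $n+1$ arcs, of costs $m_{n-1}$ and $m_{n+1}$. Applying Lemma~\ref{lem:exchange} to them, we obtain
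\begin{equation}\label{eq:convex}
m_{n-1}+m_{n+1}\geq2m_n.
\end{equation}

Second, suppose that $L$ is invariant under a rotation of order $k$, and that $k$ divides $n$. The powers of this rotation act on the parameter as the shifts by the multiples of $\ell/k$, and they preserve $F$. Apply Lemma~\ref{lem:exchange} to the $k$ shifted copies of a short $n$-tiling of cost $m_n$. The total cost of the resulting $k$ tilings is at most $km_n$, so each of them has cost $m_n$. In this case $u_{i+n}=u_i+\ell/k$ for all $i$. Since $k$ divides $n$, each of the resulting tilings is invariant under the rotation.

\subsection{Completion of the proofs}\label{subsec:end}

Let $\Phi=\lambda\perim+\mu\area$ be admissible. For a proper $r$-convex disk $L$, set
\[
U_n(L)=\min\Phi(\{x_1,\dots,x_n\}^*),\qquad
V_n(L)=\max\Phi(\{x_1,\dots,x_n\}^{**}),
\]
where $x_1,\dots,x_n$ range over $\bd L$. By definition,
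\[
C_n^\Phi(K)=U_n(K^*)\quad\hbox{and}\quad I_n^\Phi(K)=V_n(K).
\]

Assume first that $L$ is regular. Let $p=\lambda/\sin r$ and $q=\lambda\cot r+\mu$. These numbers are nonnegative and not both zero. In the notation of Lemma~\ref{lem:sum},
\[
\Phi(Q)=2\pi\mu+p\mathcal H+q\mathcal E,\qquad
\Phi(Q^*)=2\pi\mu-q\mathcal H-p\mathcal E.
\]
Thus $U_n(L)=2\pi\mu+m_n$ for the choice $(a,b)=(p,q)$, and $V_n(L)=2\pi\mu-m_n$ for the choice $(a,b)=(q,p)$. By (\ref{eq:convex}), the sequence $\{U_n(L)\}_{n\geq2}$ is convex and the sequence $\{V_n(L)\}_{n\geq2}$ is concave. If $L$ has a rotational symmetry whose order divides $n$, we have also shown that both extrema are attained by invariant sets of points.

Now let $L$ be any proper $r$-convex disk. By Lemma~\ref{lem:approx}, there are regular disks $L_j\to L$, which in the symmetric case have the given symmetry. Then $\bd L_j\to\bd L$. By Lemma~\ref{lem:continuity}, both $\Phi(\{x_1,\dots,x_n\}^*)$ and $\Phi(\{x_1,\dots,x_n\}^{**})$ are continuous on the compact set of $n$-tuples that lie in a cap of radius $r$. Hence $U_n(L_j)\to U_n(L)$ and $V_n(L_j)\to V_n(L)$, and every limit of extremal $n$-tuples for the disks $L_j$ is extremal for $L$. So the two inequalities, as well as the existence of invariant extremal sets, pass to $L$.

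Finally, we apply these statements to $L=K^*$ and to $L=K$, noting that every symmetry of $K$ is a symmetry of $K^*$. This proves Theorems~\ref{thm:main} and \ref{thm:sym}. \qed

\section{Open questions}\label{sec:open}

The admissibility of $\Phi$ enters the proof through the signs of $p$ and $q$, and we do not know to what extent it is necessary.

\begin{Problem}
Determine all pairs $(\lambda,\mu)$ for which the sequence $\{C_n^\Phi(K)\}$, defined as in Definition~\ref{defn:Phi}, is convex for every proper $r$-convex disk $K\subset\Sph$.
\end{Problem}

The proof of Lemma~\ref{lem:short} relies on the fact that the perimeter and the area of the intersection of two congruent caps depend only on the distance between their centers. This is no longer true on surfaces of variable curvature.

\begin{Problem}
Suppose that the analogue of Corollary~\ref{cor:perim} holds on a closed connected Riemannian surface for geodesic disks of every sufficiently small radius. Must the surface have constant curvature?
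\end{Problem}

\begin{thebibliography}{99}

\bibitem{BL} B. Basit and Z. L\'angi, \emph{Dowker-type theorems for disk-polygons in normed planes}, arXiv:2307.04026.

\bibitem{BLNP} K. Bezdek, Z. L\'angi, M. Nasz\'odi and P. Papez, \emph{Ball-polyhedra}, Discrete Comput. Geom. \textbf{38} (2007), 201--230.

\bibitem{Dowker} C. H. Dowker, \emph{On minimum circumscribed polygons}, Bull. Amer. Math. Soc. \textbf{50} (1944), 120--122.

\bibitem{Eggleston} H. G. Eggleston, \emph{Approximation to plane convex curves. I. Dowker-type theorems}, Proc. London Math. Soc. (3) \textbf{7} (1957), 351--377.

\bibitem{GLFT} G. Fejes T\'oth and L. Fejes T\'oth, \emph{Remark on a paper of C. H. Dowker}, Period. Math. Hungar. \textbf{3} (1973), 271--274.

\bibitem{FTF} G. Fejes T\'oth and F. Fodor, \emph{Dowker-type theorems for hyperconvex discs}, Period. Math. Hungar. \textbf{70} (2015), 131--144.

\bibitem{LFT} L. Fejes T\'oth, \emph{Remarks on polygon theorems of Dowker} (in Hungarian), Mat. Lapok \textbf{6} (1955), 176--179.

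\bibitem{FKV} F. Fodor, \'A. Kurusa and V. V\'{\i}gh, \emph{Inequalities for hyperconvex sets}, Adv. Geom. \textbf{16} (2016), 337--348.

\bibitem{Mayer} A. E. Mayer, \emph{Eine \"Uberkonvexit\"at}, Math. Z. \textbf{39} (1935), 511--531.

\bibitem{Molnar} J. Moln\'ar, \emph{On inscribed and circumscribed polygons of convex regions} (in Hungarian), Mat. Lapok \textbf{6} (1955), 210--218.

\end{thebibliography}

\end{document}
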